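\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[K\"ahler metrics and the lowest Hodge piece]{K\"ahler metrics whose $L^2$-Dolbeault complex computes the lowest Hodge piece of a Hodge module}
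\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shentu and Zhao resolved the multiplier $S$-sheaf by $L^2$ forms, for metrics lying between a hermitian metric and the Levi form of a bounded plurisubharmonic function. We extend their theorem to a class of K\"ahler metrics that may have Poincar\'e growth on a desingularization and need have no pointwise lower bound. On curves our condition for exactness is also necessary. For semipositive coefficients on a projective variety we determine all K\"ahler metrics whose $L^2$ harmonic forms compute the cohomology of the multiplier $S$-sheaf: they are exactly the metrics of finite mass. We also show that the resolution theorem fails for non-K\"ahler metrics.
\end{abstract}

\maketitle

\section{Introduction}
Saito's $S$-sheaf \cite{Sa}, the lowest Hodge piece of a pure Hodge module, can be studied by $L^2$-estimates once it has been resolved by square integrable forms. Such a resolution depends on the choice of a metric on the open set where the variation of Hodge structure is defined. The purpose of this paper is to find out which metrics can be used.

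Let $X$ be a complex space of dimension $n$ and $X^o\subset X_{\rm reg}$ a dense Zariski open subset. Let $\bV$ be an $\bR$-polarized variation of Hodge structure on $X^o$, with Hodge metric $h_\bV$ and smallest nonzero Hodge subbundle $S(\bV)$. Let $E$ be a holomorphic vector bundle on $X$ with a metric $h_\varphi=e^{-\varphi}h_0$, where $h_0$ is smooth and $\varphi\not\equiv-\infty$ is quasi-plurisubharmonic (quasi-psh). Put
\[
F:=S(\bV)\otimes E|_{X^o},\qquad h:=h_\bV\otimes h_\varphi,\qquad \sS:=S(IC_X(\bV),\varphi)\otimes E.
\]
Here $S(IC_X(\bV),\varphi)$ is the multiplier $S$-sheaf of Shentu--Zhao \cite{SZ}. Thus $\sS$ is the sheaf of holomorphic $F$-valued $n$-forms on $X^o$ that are square integrable near every point of $X$.

For a hermitian metric $\omega$ on $X^o$, let $\sD^{n,q}_{X,\omega}$ be the sheaf on $X$ of $F$-valued $(n,q)$-forms $u$ such that $u$ and $\dbar u$ are locally $L^2$ for $\omega$ and $h$. We write $H^{n,q}_{(2)}(X^o,\omega)$ for the cohomology of the maximal $L^2$-Dolbeault complex. We write $\sH^{n,q}(X^o,\omega)$ for its space of harmonic forms, which is isomorphic to the reduced cohomology.

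The main theorem of \cite{SZ} assumes that, near every point of $X$,
\begin{equation}\label{eq_SZ}
\ddb\lambda\lesssim\omega\lesssim\ddb\Phi
\end{equation}
with $\lambda$ strictly psh on $X$ and $\Phi$ a \emph{bounded} psh function on $X^o$. It concludes that
\begin{equation}\label{eq_complex}
0\to\sS\to\sD^{n,0}_{X,\omega}\stackrel{\dbar}{\to}\cdots\stackrel{\dbar}{\to}\sD^{n,n}_{X,\omega}\to0
\end{equation}
is exact and that, for compact $X$,
\begin{equation}\label{eq_iso}
H^q(X,\sS)\simeq H^{n,q}_{(2)}(X^o,\omega),\quad\forall q.
\end{equation}
The theorem is stated there for hermitian metrics, but its proof needs $\omega$ to be locally quasi-isometric to a K\"ahler metric. Example \ref{ex_nonKahler} shows that the statement is false without this assumption. We read it with the assumption added, which does not affect the applications in \cite{SZ}.

\subsection{The resolution}
Following Gromov \cite{Gr}, we call a K\"ahler form $\sigma$ \emph{$d$-bounded} if $\sigma=d\alpha$ for a smooth real $1$-form $\alpha$ with $\sup|\alpha|_\sigma<\infty$. We do not require completeness.

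\begin{defn}\label{def_adm}
The metric $\omega$ is \emph{admissible} over an open set $U\subset X$ if it is quasi-isometric to a K\"ahler metric on $U\cap X^o$ and there is a proper modification $\pi:U'\to U$, biholomorphic over $U\cap X^o$, with the following properties.
\begin{enumerate}
\item[(A1)] Every point of $U'$ has a neighborhood $W$ such that $\omega\lesssim\sigma$ for some $d$-bounded K\"ahler form $\sigma$ on $W\cap X^o$.
\item[(A2)] There are a K\"ahler form $\omega'$ on the space $U'$, a constant $C>0$ and a bounded function $b\in C^\infty(U\cap X^o)$ such that $\omega'\le C\omega+\ddb b$ on $U\cap X^o$.
\end{enumerate}
\end{defn}

When $U$ is small and $\pi=\Id$, condition (A2) always holds, because $\omega'$ has a bounded potential.

\begin{thm}[=Theorem \ref{thm_res}]\label{thm_A}
If $\omega$ is admissible over a neighborhood of every point of $X$, then \eqref{eq_complex} is exact. If in addition $X$ is compact, and $\omega$ either dominates a hermitian metric on $X$ or is admissible over $X$, then \eqref{eq_iso} holds.
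\end{thm}

The theorem applies to the following metrics.
\begin{enumerate}
\item Locally K\"ahler metrics satisfying \eqref{eq_SZ}. Indeed $\ddb e^\Phi$ is $d$-bounded and dominates a multiple of $\ddb\Phi$; one may take $\Phi$ smooth by Whitney approximation.
\item K\"ahler metrics lying between a hermitian metric and a Poincar\'e type metric on some log resolution of $(X,X\backslash X^o)$. The local Poincar\'e metric $\ddb(|z|^2-\sum_j\log(-\log|z_j|^2))$ is $d$-bounded, but it does not satisfy \eqref{eq_SZ}.
\item K\"ahler metrics $\omega_X+\ddb\eta$, where $\omega_X$ is a K\"ahler form on $X$ and $\eta\in C^\infty(X^o)$ is bounded. These may degenerate arbitrarily fast along $X\backslash X^o$, so the sheaves $\sD^{n,q}_{X,\omega}$ need not admit partitions of unity.
\end{enumerate}

\subsection{Metrics of finite mass}
For harmonic forms with semipositive coefficients we obtain a necessary and sufficient condition. Let $X$ be compact with a K\"ahler form $\omega_X$. A K\"ahler metric $\omega$ on $X^o$ has \emph{finite mass} if
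\[
\int_{X^o}\omega\wedge\omega_X^{n-1}<\infty .
\]
We call $(E,h_\varphi)$ \emph{semipositive} if there is a smooth real $(1,1)$-form $\beta$ on $X$ with $\ii\Theta_{h_0}\ge\beta\otimes\Id$ and $\beta+\ddb\varphi\ge0$. For a line bundle this just means that the curvature current is semipositive.

\begin{thm}[=Theorems \ref{thm_suff} and \ref{thm_nec}]\label{thm_B}
Let $X$ be a compact K\"ahler space and $\omega$ an arbitrary K\"ahler metric on $X^o$.
\begin{enumerate}
\item If $\omega$ has finite mass, then for every $\bV$ and every semipositive $(E,h_\varphi)$,
\[
H^q(X,\sS)\simeq\sH^{n,q}(X^o,\omega),\quad\forall q.
\]
\item Suppose that $X$ is projective or that $\omega\gtrsim\omega_X$. If $\omega$ has infinite mass, then this fails for $\bV=\bC$, some semipositive line bundle and some $q$.
\end{enumerate}
\end{thm}

Part (1) assumes no pointwise bound on $\omega$ from either side, and no completeness. Its local potentials on a resolution may be arbitrarily unbounded psh functions. With trivial coefficients it says that $\dim\sH^{n,q}(X^o,\omega)$ equals the Hodge number $h^{n,q}$ of a desingularization. So MacPherson's formula for the arithmetic genus, in terms of harmonic $(n,q)$-forms, holds for every K\"ahler metric of finite mass.

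Section \ref{sec_ex} tests the hypotheses. On a curve, \eqref{eq_complex} is exact if and only if $\omega$ is locally admissible. In Theorem \ref{thm_B}, harmonic forms cannot be replaced by unreduced cohomology, and semipositivity cannot be dropped. Some lower bound on $\omega$ is needed for \eqref{eq_iso}. Two questions are not settled here. For $n\ge2$ we have no necessary and sufficient condition for the exactness of \eqref{eq_complex}. We also do not know whether Theorem \ref{thm_B}(1) holds for arbitrary $E$ when $\omega\gtrsim\omega_X$.

\subsection{Earlier work}
For constant $\bV$ and a hermitian metric on $X$, the resolution is due to Pardon--Stern \cite{PS} and Ruppenthal \cite{Ru}. Watanabe \cite{W1,W2} has recently extended it to singular metrics on line bundles and vector bundles, and proved the accompanying vanishing of higher direct images. There the metric on the base is a hermitian metric on $X$ or on its desingularization. Unbounded base metrics were treated by Zucker \cite{Zu} for the Poincar\'e metric on curves, and by Bei--Piazza \cite{BP}, with constant coefficients, for a class of complete metrics that includes those of Saper type.

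Our local estimate is of Donnelly--Fefferman and Gromov type \cite{DF,Gr}, and its proof adapts an argument of Berndtsson--Charpentier \cite{BC}. The description of harmonic $(n,q)$-forms by parallel holomorphic forms goes back to Enoki \cite{En}, Takegoshi \cite{Ta} and Demailly--Peternell--Schneider \cite{DPS}; see also Wu \cite{Wu}. The lower bound on $\omega$ is removed by a differential inequality along a segment of K\"ahler metrics (Theorem \ref{thm_comp}). In Theorem \ref{thm_B} it is removed with the help of the pluripotential theory of \cite{DDL,DX}.

\medskip
\noindent{\bf Conventions and Notations:}
\begin{itemize}
\item $X$ is reduced and irreducible. On a reducible open subset, results are applied to each component.
\item A K\"ahler form on a complex space is locally $\ddb$ of a smooth strictly psh function of an ambient manifold. Hermitian metrics and quasi-psh functions on a complex space are also defined through local embeddings.
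\item Curvature inequalities are in the sense of Nakano. We write $a\lesssim b$ if $a\le Cb$ for a constant $C>0$.
\item We identify $X^o$ with its preimage under a modification that is biholomorphic over it.
\end{itemize}

\section{Preliminaries on $L^2$-cohomology}
\subsection{$L^2$ forms of type $(n,q)$}
Let $M$ be an open subset of $X^o$ and $\sigma$ a hermitian metric on $M$. Let $L^q_\sigma$ be the Hilbert space of $F$-valued $L^2$ forms of type $(n,q)$ on $M$, and put $D^q_\sigma=\{u\in L^q_\sigma\mid\dbar u\in L^{q+1}_\sigma\}$. Let $\dbar^*$ be the Hilbert space adjoint of $\dbar$ with this domain. A form is harmonic if it lies in $\ker\dbar\cap\ker\dbar^*$.

Let $\theta$ be a semipositive $(1,1)$-form with eigenvalues $\lambda_j$ with respect to $\sigma$, and let $w=\sum_{|J|=q}w_J\,dz\wedge d\bar z_J$ in a diagonalizing orthonormal frame. As long as $\sigma+t\theta>0$, we have
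\begin{equation}\label{eq_point}
\begin{split}
|w|^2_{\sigma+t\theta}\vol_{\sigma+t\theta}&=\sum_J\prod_{j\in J}(1+t\lambda_j)^{-1}|w_J|^2\vol_\sigma,\\
\langle[\theta,\Lambda_\sigma]w,w\rangle&=\sum_J\sum_{j\in J}\lambda_j|w_J|^2 .
\end{split}
\end{equation}
In particular the norm of an $(n,q)$-form decreases when the metric increases.

An equation $\dbar u=f$ between locally $L^2$ forms extends across a nowhere dense analytic subset \cite[Lemme 6.9]{D82}. Removing such a subset from $M$ therefore does not change $D^\bullet_\sigma$. We use the following form of H\"ormander's estimate.

\begin{thm}[{\cite[Th\'eor\`eme 4.1]{D82}}]\label{thm_H}
Assume that $M$ admits a complete K\"ahler metric, that $\omega$ is K\"ahler, and that $h$ is smooth with $\ii\Theta_h\ge\theta\otimes\Id$ for a positive $(1,1)$-form $\theta$. Let $q\ge1$ and let $f\in L^q_\omega$ be $\dbar$-closed. Then $f=\dbar u$ with
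$\|u\|^2\le\int\langle[\theta,\Lambda_\omega]^{-1}f,f\rangle\vol_\omega$,
provided that this integral is finite.
\end{thm}

\subsection{The multiplier $S$-sheaf}
We need three facts.
\begin{enumerate}
\item $(S(\bV),h_\bV)$ is Nakano semipositive \cite[Lemma 7.18]{Sch}.
\item For every $\omega$, the sheaf $\sS$ is the kernel of $\dbar$ on $\sD^{n,0}_{X,\omega}$, and it is coherent \cite[\S4]{SZ}.
\item The sheaves $\sD^{n,q}_{X,\omega}$ are fine if $\omega$ locally dominates a hermitian metric on $X$ \cite[Lemma 3.2]{SZ}.
\end{enumerate}

\subsection{Regularization of the weight}
\begin{defn}\label{def_pos}
Let $\rho$ be a smooth real $(1,1)$-form on $M$. We say that $h$ is \emph{$\rho$-positive} on $M$ if there are a K\"ahler form $\hat\omega$ on $M$, numbers $\epsilon_\nu\searrow0$, nowhere dense analytic subsets $Z_\nu\subset M$ and smooth metrics $h_\nu$ on $F|_{M\backslash Z_\nu}$ such that
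\begin{itemize}
\item $M\backslash Z_\nu$ admits a complete K\"ahler metric;
\item $h_\nu\nearrow h$ almost everywhere, and $h_1$ dominates a continuous metric on $F|_M$;
\item $\ii\Theta_{h_\nu}\ge(\rho-\epsilon_\nu\hat\omega)\otimes\Id$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem_reg}
\begin{enumerate}
\item Every $x\in X$ has a basis of Stein neighborhoods $V$, each carrying a bounded smooth strictly psh function, such that $h$ is quasi-isometric on $V\cap X^o$ to a $0$-positive metric. One can take $\epsilon_\nu=0$ and $Z_\nu=Z$, with $(V\cap X^o)\backslash Z$ Stein.
\item If $X$ is compact with a K\"ahler form $\omega_X$, then $h$ is $(-K\omega_X)$-positive on $X^o$ for some $K\ge0$. If $(E,h_\varphi)$ is semipositive, one can take $K=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $V$ be the intersection of $X$ with a small ball in a local embedding. Up to quasi-isometry, $h_0$ is flat and $\varphi$ is the restriction of a psh function on a larger ball. Regularize this function by convolution. Let $Z$ be the zero set of a holomorphic function on $V$ that vanishes on $V\backslash X^o$ and does not vanish identically on any component of $V$.

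(2) Let $\widetilde X$ be a K\"ahler log resolution of $(X,X\backslash X^o)$, with K\"ahler form $\hat\omega$. Suppose that $\beta+\ddb\varphi\ge0$ with $\beta$ smooth. By \cite[Theorem 2.2.1]{DPS} there are quasi-psh functions $\varphi_\nu\searrow\varphi$ on $\widetilde X$, smooth outside analytic subsets $Z_\nu$, with $\beta+\ddb\varphi_\nu\ge-\epsilon_\nu\hat\omega$. A Zariski open subset of $\widetilde X$ admits a complete K\"ahler metric \cite[\S1]{D82}. Take $h_\nu=h_\bV\otimes e^{-\varphi_\nu}h_0$. In the semipositive case use the form $\beta$ of the definition. In general take for $\beta$ a large multiple of $\omega_X$, and note that $\ii\Theta_{h_0}$ is bounded below by a multiple of $-\omega_X\otimes\Id$.
\end{proof}

\section{Change of the K\"ahler metric}
\subsection{An a priori estimate}
Given a K\"ahler form $\sigma$, every $F$-valued $(n,q)$-form can be written uniquely as $w=\gamma\wedge\sigma^q/q!$ with $\gamma$ of type $(n-q,0)$. The next estimate requires neither completeness of $\sigma$ nor smoothness of $h$.

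\begin{prop}\label{prop_apriori}
Let $\sigma$ be a K\"ahler form on $M$ and assume that $h$ is $(-K\sigma)$-positive. Let $\theta$ be a smooth semipositive $(1,1)$-form with
\[
\theta\le C\sigma+\ddb b,\qquad b\in C^\infty(M),\quad 0\le b\le B,
\]
where $K,C\ge0$ and $B>0$. Put $a=2n(C+BK)$. If $q\ge1$ and $w=\gamma\wedge\sigma^q/q!$ lies in $D^q_\sigma\cap{\rm Dom}\,\dbar^*$, then
\begin{equation}\label{eq_apriori}
\frac B2\|\dbar\gamma\|^2+\int\langle[\theta,\Lambda_\sigma]w,w\rangle\vol_\sigma\le a\|w\|^2+2B\|\dbar w\|^2+6B\|\dbar^*w\|^2 .
\end{equation}
\end{prop}
\begin{proof}
{\bf Step 1: $\sigma$ is complete, $h$ is smooth and $\ii\Theta_h\ge-K\sigma\otimes\Id$.}
By density we may assume that $w$ is smooth with compact support. For a smooth function $\tau>0$, the twisted Bochner--Kodaira identity (\cite{OT}, \cite[\S2]{D00}) reads
\begin{align*}
\|\sqrt\tau\,\dbar w\|^2+\|\sqrt\tau\,\dbar^*w\|^2=\|\sqrt\tau\,\dbar\gamma\|^2&+\int\langle[\tau\ii\Theta_h-\ddb\tau,\Lambda_\sigma]w,w\rangle\vol_\sigma\\
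&+2\,{\rm Re}\,(\dbar\tau\wedge\dbar^*w,w).
\end{align*}
The absolute value of the last term is at most
\[
4B\|\dbar^*w\|^2+\frac1{4B}\int\langle[\ii\partial\tau\wedge\dbar\tau,\Lambda_\sigma]w,w\rangle\vol_\sigma .
\]
Take $\tau=2B-b-b^2/(2B)$. Then $B/2\le\tau\le2B$ and
\[
-\ddb\tau=\Big(1+\frac bB\Big)\ddb b+\frac{\ii}B\partial b\wedge\dbar b\ge\theta-2C\sigma+\frac{\ii}{4B}\partial\tau\wedge\dbar\tau .
\]
Since $[\sigma,\Lambda_\sigma]=q\le n$ on $(n,q)$-forms, we obtain \eqref{eq_apriori}.

{\bf Step 2: monotone limits.}
Let K\"ahler forms $\sigma_j$ decrease locally uniformly to $\sigma$, and let $h_j\nearrow h$, with $h_1$ dominating a continuous metric. Suppose that \eqref{eq_apriori} holds for each $(\sigma_j,h_j)$, with constants $a_j\to a$. We claim that it holds for $(\sigma,h)$. The corresponding norms $\|\cdot\|_j$ increase to $\|\cdot\|$.

Put $v=\dbar^*w$. The graph of $\dbar^*$ is the orthogonal complement of the closed subspace $G=\{(\dbar\xi,-\xi)\mid\xi\in D_\sigma^{q-1}\}$. So $(w,v)$ is the unique element of least norm in $(w,v)+G$. Define $G_j$ in the same way for $(\sigma_j,h_j)$, and let $(w_j,v_j)$ be the element of least $j$-norm in $(w,v)+G_j$. Then $v_j=\dbar^*_jw_j$, $\dbar w_j=\dbar w$ and
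\[
\|w_j\|_j^2+\|v_j\|_j^2\le\|w\|^2+\|v\|^2 .
\]
A subsequence converges to some $(w',v')$, weakly for each fixed norm $\|\cdot\|_i$. We have $\|w'\|\le\liminf\|w_j\|_j$ and $\|v'\|\le\liminf\|v_j\|_j$. Also $w'-w=\dbar(v-v')$, so $(w',v')\in(w,v)+G$. By minimality $(w',v')=(w,v)$. It follows that $\|w_j\|_j\to\|w\|$ and $\|v_j\|_j\to\|v\|$. Hence the right side of \eqref{eq_apriori} for $w_j$ converges to the right side for $w$.

The forms $\gamma_j$ associated with $w_j$ and $\sigma_j$ converge to $\gamma$ weakly in $L^2_{\rm loc}$. On the left side of \eqref{eq_apriori} for $w_j$, integrate only over a fixed compact set and replace $h_j$ by a fixed smaller $h_i$. Both terms are then weakly lower semicontinuous as $j\to\infty$. Letting $i\to\infty$ and exhausting $M$ proves the claim.

{\bf Step 3: the general case.}
Use the data of Definition \ref{def_pos}. Put $\sigma_\nu=\sigma+\sqrt{\epsilon_\nu}\,\hat\omega$, and let $\omega_\nu$ be a complete K\"ahler metric on $M\backslash Z_\nu$. Step 1 applies on $M\backslash Z_\nu$ to $(\sigma_\nu+\delta\omega_\nu,h_\nu)$, with $K+\sqrt{\epsilon_\nu}$ in place of $K$. Step 2 with $\delta\to0$ gives the estimate for $(\sigma_\nu,h_\nu)$ on $M\backslash Z_\nu$. It then holds on $M$, since $\dbar$-equations extend across $Z_\nu$. Apply Step 2 again with $\nu\to\infty$.
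\end{proof}

\subsection{The comparison theorem}
\begin{thm}\label{thm_comp}
Let $\omega$ and $\theta$ be K\"ahler forms on $M$ with $\theta\le C\omega+\ddb b$, where $C>0$ and $b$ is smooth and bounded. Assume that $h$ is $(-K\omega)$-positive for some $K\ge0$. Then the inclusion $D^\bullet_\omega\subset D^\bullet_{\omega+\theta}$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
It suffices to prove the following assertion.
\begin{itemize}
\item[$(*)$] If $u\in L^q_{\omega+\theta}$ and $\dbar u\in L^{q+1}_\omega$, then $u-\dbar v\in L^q_\omega$ for some $v\in D^{q-1}_{\omega+\theta}$.
\end{itemize}
Indeed, $(*)$ for closed $u$ gives surjectivity on cohomology, and $(*)$ for a primitive $u$ of a form in $L^{q+1}_\omega$ gives injectivity. For $q=0$ the two norms agree, so let $q\ge1$.

Normalize $0\le b\le B$ with $B>0$. Let $a$ be as in Proposition \ref{prop_apriori} and put $\kappa=a/(6B)$. Let $\omega_s=\omega+s\theta$, and write $\|\cdot\|_s$ for its norm. For $0<s\le1$ all these metrics are quasi-isometric to $\omega_1$. Define
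\[
m(s)=\min_{v\in D^{q-1}_{\omega_1}}\big(\|u-\dbar v\|_s^2+\kappa\|v\|_1^2\big).
\]
Let $v_s$ be the minimizer and put $w_s=u-\dbar v_s$. For every $\xi\in D^{q-1}_{\omega_1}$ we have $(\dbar\xi,w_s)_s=\kappa(\xi,v_s)_1$. Since $\|\xi\|_1\le\|\xi\|_s$, the form $w_s$ lies in the domain of $\dbar_s^*$ and $\|\dbar_s^*w_s\|_s\le\kappa\|v_s\|_1$. Moreover $\|\dbar w_s\|_s\le\|\dbar u\|_0$. Put $A=2B\|\dbar u\|_0^2$. Proposition \ref{prop_apriori} for $\sigma=\omega_s$ gives
\[
I_s:=\int\langle[\theta,\Lambda_{\omega_s}]w_s,w_s\rangle\vol_{\omega_s}\le a\|w_s\|_s^2+6B\kappa^2\|v_s\|_1^2+A=a\,m(s)+A .
\]

The eigenvalues of $\theta$ with respect to $\omega_s$ are at most $1/s$. By \eqref{eq_point}, for $0\le t\le s/2$,
\[
\|w_s\|^2_{s-t}\le\|w_s\|_s^2+tI_s+c_n(t/s)^2\|w_s\|_s^2,
\]
where $c_n$ depends only on $n$. Using $v_s$ as a competitor for $m(s-t)$, we get
\[
m(s-t)\le\big(1+at+c_nt^2/s^2\big)m(s)+tA .
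\]
Fix $s_0>0$, divide $[s_0,1]$ into $N$ equal intervals, iterate, and let $N\to\infty$. This yields
\[
m(s_0)\le e^a(m(1)+A)\le e^a(\|u\|_1^2+A),
\]
a bound independent of $s_0$.

Along a sequence $s\to0$, the pair $(v_s,w_s)$ therefore converges weakly for $\|\cdot\|_1$ to some $(v,w)$, with $w=u-\dbar v$. For each fixed $s'>0$ we have $\|w\|^2_{s'}\le\liminf\|w_s\|_s^2\le e^a(\|u\|_1^2+A)$. By monotone convergence $w\in L^q_\omega$.
\end{proof}

\section{$L^2$-Dolbeault resolution for admissible metrics}
\begin{lem}\label{lem_local}
Let $V$ be as in Lemma \ref{lem_reg}(1). Let $\omega\le\sigma$ be K\"ahler forms on $V\cap X^o$, with $\sigma$ $d$-bounded. Then $H^{n,q}_{(2)}(V\cap X^o,\omega)=0$ for $q\ge1$.
\end{lem}
\begin{proof}
We work on the Stein manifold $M=(V\cap X^o)\backslash Z$. Write $\sigma=d\alpha$ with $|\alpha|_\sigma$ bounded. As $\sigma$ has type $(1,1)$, the form $\alpha^{0,1}$ is $\dbar$-closed. So $\alpha^{0,1}=\ii\,\dbar\Phi$ for a smooth complex valued function $\Phi$. Then, for some $C>0$,
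\[
\sigma=2\ddb\,{\rm Re}\,\Phi,\qquad\ii\,\partial\overline\Phi\wedge\dbar\Phi\le C^2\sigma .
\]
Let $f\in L^q_\omega$ be closed. We shall solve $\dbar u=f$ with $\|u\|\le4C\|f\|$ on any Stein open set $\Omega\Subset M$, for any smooth Nakano semipositive metric on $F$. Applying this to the metrics $h_\nu$ on an exhaustion of $M$ and taking a weak limit proves the lemma.

Let $N=\ker\dbar\subset L^{q-1}_\omega(\Omega)$, let $P$ be the orthogonal projection onto $N$, and put $N_t=e^{-t\Phi}N$. Put $Q=[\sigma,\Lambda_\omega]\ge1$. The bound on $\dbar\Phi$ and the Cauchy--Schwarz inequality give
$\langle Q^{-1}(\dbar\Phi\wedge u),\dbar\Phi\wedge u\rangle\le C^2|u|^2$.
For $u\in D^{q-1}_\omega(\Omega)$ and $t>0$, apply Theorem \ref{thm_H} to $\dbar(e^{t\Phi}u)$, with the additional weight $e^{-2t{\rm Re}\Phi}$ and $\theta=t\sigma$. This gives
\begin{equation}\label{eq_dist}
\dist(u,N_t)\le t^{-1/2}\|\dbar u\|+Ct^{1/2}\|u\| .
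\end{equation}

Let $t_0=1/(4C^2)$. For $0\le t\le t_0$ define $T_t:N\to N$ by $T_tv=P(e^{-t\overline\Phi}v)$. By \eqref{eq_dist}, the projection of $v\in N$ to $N_t$ has norm at least $\frac{\sqrt3}2\|v\|$. Since $(T_tv,v')=(v,e^{-t\Phi}v')$ for $v'\in N$, and $\Phi$ is bounded on $\Omega$, the operators $T_t$ are uniformly bounded below. They depend continuously on $t$ in norm, and $T_0=\Id$. By the method of continuity, $T_{t_0}$ is surjective.

Theorem \ref{thm_H} with the bounded weight $e^{-2{\rm Re}\Phi}$ gives some $L^2$ solution $u_0$ of $\dbar u_0=f$ on $\Omega$. Choose $v\in N$ with $T_{t_0}v=P(e^{-t_0\overline\Phi}u_0)$. Then $u=u_0-v$ is a solution orthogonal to $N_{t_0}$, and \eqref{eq_dist} becomes $\|u\|\le2C\|f\|+\frac12\|u\|$.
\end{proof}

\begin{thm}\label{thm_res}
Assume that $\omega$ is admissible over a neighborhood of every point of $X$. Then $\sS\to\sD^{n,\bullet}_{X,\omega}$ is a quasi-isomorphism. If $X$ is compact, and $\omega$ dominates a hermitian metric on $X$ or is admissible over $X$, then $H^q(X,\sS)\simeq H^{n,q}_{(2)}(X^o,\omega)$ for all $q$.
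\end{thm}
\begin{proof}
Fix $x\in X$, and let $U\ni x$, $\pi:U'\to U$ and $\omega'$ be as in Definition \ref{def_adm}. We may assume that $\omega$ is K\"ahler on $U\cap X^o$. Put $\omega''=\omega+\omega'$.

{\bf Step 1: a resolution on $U'$.}
Locally on $U'$ the form $\omega'$ has a bounded potential, so it is dominated by a $d$-bounded form. A sum of $d$-bounded K\"ahler forms is $d$-bounded. Hence $\omega''$ satisfies (A1). By Lemma \ref{lem_local}, applied on $U'$, the complex $\sD^{n,\bullet}_{U',\omega''}$ is a fine resolution of the coherent sheaf
\[
\sS'=S(IC_{U'}(\bV),\pi^*\varphi)\otimes\pi^*E .
\]

{\bf Step 2: solving for $\omega''$.}
Let $V\ni x$ be as in Lemma \ref{lem_reg}(1), with $h$ replaced by the $0$-positive metric given there. Let $q\ge1$ and let $f\in L^q_\omega(V\cap X^o)$ be closed. Apply Proposition \ref{prop_apriori} with $\sigma=\omega''$, $C=K=0$ and $\theta=\ddb b$, where $b$ is a bounded strictly psh function on $V$. It shows that every harmonic $(n,q)$-form for $\omega''$ on $V\cap X^o$ vanishes. So $f$ is a limit of $\dbar$-exact forms in $L^q_{\omega''}$.

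Put $V'=\pi^{-1}(V)$. The local $L^2$ norms of $u$ and $\dbar u$ make $\Gamma(V',\sD^{n,\bullet}_{U',\omega''})$ a complex of Fr\'echet spaces. We claim that its cohomology is Hausdorff; this is a standard argument (compare \cite{Ma}). The space $V'$ is holomorphically convex, so the \v Cech cohomology $H^q(V',\sS')$ is Hausdorff \cite[Lemma II.1]{Pr}. On sections of $\sS'$, the local $L^2$ topology agrees with the canonical Fr\'echet topology. This follows from the closed graph theorem, since both are finer than locally uniform convergence over $X^o$. Choose a countable locally finite Stein covering of $V'$. The \v Cech complex of $\sS'$ and the complex $\Gamma(V',\sD^{n,\bullet}_{U',\omega''})$ both map to the total \v Cech--Dolbeault complex by continuous quasi-isomorphisms. By the open mapping theorem these induce homeomorphisms on cohomology. This proves the claim.

Consequently $f=\dbar u$ for some $u\in\Gamma(V',\sD^{n,q-1}_{U',\omega''})$.

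{\bf Step 3: returning to $\omega$.}
Let $V_1\Subset V$ be a smaller neighborhood of $x$ of the same kind. Since $\pi$ is proper, $u\in L^{q-1}_{\omega''}(V_1\cap X^o)$. By (A2), Theorem \ref{thm_comp} applies on $V_1\cap X^o$ with $\theta=\omega'$. So $f$ has a primitive in $L^{q-1}_\omega(V_1\cap X^o)$. This proves exactness.

{\bf Step 4: the global statement.}
Let $X$ be compact. If $\omega$ dominates a hermitian metric on $X$, the resolution is fine and \eqref{eq_iso} follows.

Suppose instead that $\omega$ is admissible over $U=X$. By Lemma \ref{lem_reg}(2), applied on $U'$, the metric $h$ is $(-K\omega')$-positive for some $K$. By (A2), the quasi-isometric metric $e^{-Kb}h$ is $(-KC\omega)$-positive. Theorem \ref{thm_comp} gives
\[
H^{n,q}_{(2)}(X^o,\omega)\simeq H^{n,q}_{(2)}(X^o,\omega'').
\]
The metric $\omega''$ is admissible and dominates a hermitian metric on $X$. So the right side is $H^q(X,\sS)$ by the first case.
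\end{proof}

\section{Harmonic forms for metrics of finite mass}
In this section $X$ is compact with a K\"ahler form $\omega_X$, $M=X^o$, and $(E,h_\varphi)$ is semipositive.

\subsection{Comparison of masses}
Let $\sigma$ and $\theta$ be K\"ahler forms on $M$. We say that $\sigma$ \emph{controls} $\theta$ if
\[
\theta\le C\sigma+\ddb\phi
\]
as currents, for a constant $C>0$ and a quasi-psh function $\phi$ on $M$ such that every set $\{\phi>-k\}$ is relatively compact in $M$.

\begin{lem}\label{lem_stokes}
Suppose that $\sigma$ controls $\theta$. Let $R$ be a closed positive $(n-q,n-q)$-current on $M$ with locally integrable coefficients. Then $\int_MR\wedge\theta^q\le C^q\int_MR\wedge\sigma^q$.
\end{lem}
\begin{proof}
Replacing one factor at a time, we reduce to $q=1$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,0]$ and $\chi'=1$ on $[1,\infty)$. Then $b=\chi(\phi+k)$ is bounded and has compact support. We claim that
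\[
\ddb(bR)+C\sigma\wedge R\ge\chi'(\phi+k)\,\theta\wedge R .
\]
For smooth $\phi$ this holds because $R$ is closed and $0\le\chi'\le1$. In general, $\phi$ is locally a decreasing limit of smooth functions satisfying the same inequality as $\phi$, and the claim follows by dominated convergence. Testing against cut-off functions equal to $1$ near the support of $b$ gives
$\int\chi'(\phi+k)\,\theta\wedge R\le C\int\sigma\wedge R$.
Let $k\to\infty$.
\end{proof}

\begin{lem}\label{lem_control}
If the K\"ahler metric $\omega$ has finite mass, then $\omega$ and $\omega_X$ control each other.
\end{lem}
\begin{proof}
Let $\widetilde X\to X$ be a projective log resolution, biholomorphic over $M$, with boundary divisor $D$. Choose an effective divisor $G$ supported on $D$ such that $-G$ is relatively ample. For suitable smooth metrics and $0<\epsilon'\ll\epsilon\ll1$, put $\ell=\epsilon\log|s_G|^2+\epsilon'\log|s_D|^2$. Then $\omega_X+\ddb\ell$ is the restriction to $M$ of a K\"ahler form $\widetilde\omega$ on $\widetilde X$, and $\ell\to-\infty$ along $D$. So $\omega_X$ controls $\widetilde\omega$. Lemma \ref{lem_stokes} with $R=\omega$ gives $\int_M\omega\wedge\widetilde\omega^{n-1}<\infty$.

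By the Skoda--El Mir theorem \cite[III.2.3]{Dbook}, $\omega$ extends to a closed positive current $\alpha+\ddb u$ on $\widetilde X$. Here $\alpha$ is smooth and closed, and $u\le0$ is quasi-psh and smooth on $M$. If $\alpha\le C\widetilde\omega$, then $\omega\le C\omega_X+\ddb(u+C\ell)$ on $M$. Thus $\omega_X$ controls $\omega$.

For the other direction, note that the non-pluripolar Monge--Amp\`ere mass of $u$ is $\int_M\omega^n>0$. By \cite[\S3]{DX} there is then a quasi-psh function $u'\le u$ on $\widetilde X$ with $\alpha+\ddb u'\ge c\,\widetilde\omega$ for some $c>0$. We recall the reason. The class of $\alpha$ is big \cite{Bo}, so there is $u_0$ such that $\alpha+\ddb u_0$ is a K\"ahler current. We may assume $u_0\le V_\alpha$, where $V_\alpha$ is an $\alpha$-psh function with minimal singularities. By \cite[Lemma 4.3]{DDL}, for $t>1$ close to $1$ there is an $\alpha$-psh function $g$ with $g+(t-1)V_\alpha\le tu$. Take $u'=(g+(t-1)u_0)/t$.

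For small $\delta>0$ we now have, on $M$,
\[
\omega+\ddb(u'-u+\delta\ell)\ge c\,\widetilde\omega+\delta(\widetilde\omega-\omega_X)\ge\frac c2\,\widetilde\omega\gtrsim\omega_X .
\]
Since $u'-u\le0$, this shows that $\omega$ controls $\omega_X$.
\end{proof}

\subsection{Finite mass is sufficient}
Let $\{\cdot,\cdot\}$ be the sesquilinear pairing of $F$-valued forms defined by $h$. For an $F$-valued $(n-q,0)$-form $\gamma$, put $R_\gamma=(\ii)^{(n-q)^2}\{\gamma,\gamma\}$. If $w=\gamma\wedge\sigma^q/q!$ and $f$ has type $(n,q)$, then
\begin{equation}\label{eq_pair}
|w|^2\vol_\sigma=R_\gamma\wedge\sigma^q/q!,\qquad\langle f,w\rangle\vol_\sigma=c_{n,q}\{f,\gamma\},
\end{equation}
where $c_{n,q}$ is a constant of modulus one.

Let $\sP^q$ be the space of holomorphic $F$-valued $(n-q,0)$-forms $\gamma$ on $M$ such that $|\gamma|_h^2$ is locally integrable on $M$ and
\begin{equation}\label{eq_par}
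\int_M\{\dbar u,\gamma\}=0
\end{equation}
for every compactly supported $(n,q-1)$-form $u$ with $u$ and $\dbar u$ in $L^2$ for $h$. This space does not depend on any metric on $M$.

\begin{lem}\label{lem_par}
\begin{enumerate}
\item If $\gamma\in\sP^q$, then $R_\gamma$ is a closed positive current on $M$.
\item Let $\sigma$ be any K\"ahler metric on $M$. If $\gamma\wedge\sigma^q$ is harmonic, then $\gamma\in\sP^q$.
\end{enumerate}
\end{lem}
\begin{proof}
Both statements are clear for $q=0$, so let $q\ge1$.

(1) For a test form $\xi$ of type $(q,q-1)$, take $u=\xi\wedge\gamma$ in \eqref{eq_par}. This gives $\int\dbar\xi\wedge R_\gamma=0$. So $\dbar R_\gamma=0$, and $R_\gamma$ is real.

(2) By Lemma \ref{lem_reg}(2), $h$ is $0$-positive. Proposition \ref{prop_apriori} with $\theta=0$, $b=0$ and $C=K=0$ gives $\dbar\gamma=0$. Condition \eqref{eq_par} follows from \eqref{eq_pair}, because harmonic forms are orthogonal to exact forms.
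\end{proof}

\begin{thm}\label{thm_suff}
Put $\sP^q_{(2)}=\{\gamma\in\sP^q\mid\int_MR_\gamma\wedge\omega_X^q<\infty\}$. If $\omega$ is a K\"ahler metric of finite mass on $X^o$, then
\[
\sH^{n,q}(X^o,\omega)=\sP^q_{(2)}\wedge\omega^q,
\]
and $\gamma\wedge\omega^q\mapsto[\gamma\wedge\omega_X^q]$ is an isomorphism $\sH^{n,q}(X^o,\omega)\simeq H^q(X,\sS)$.
\end{thm}
\begin{proof}
Let $\gamma\in\sP^q$ and let $\sigma$ be any K\"ahler metric of finite mass. By Lemmas \ref{lem_stokes}, \ref{lem_control} and \ref{lem_par}(1), the integral $\int R_\gamma\wedge\sigma^q$ is finite if and only if $\gamma\in\sP^q_{(2)}$. Together with Lemma \ref{lem_par}(2), this shows that $\sH^{n,q}(X^o,\omega)\subset\sP^q_{(2)}\wedge\omega^q$.

Conversely, let $\gamma\in\sP^q_{(2)}$. Then $\gamma\wedge\omega^q$ is square integrable and $\dbar$-closed. Let $\omega_P$ be a Poincar\'e type K\"ahler metric on $M=\widetilde X\backslash D$. The metric $\sigma=\omega+\omega_P$ is complete and has finite mass. So $\gamma\wedge\sigma^q\in L^q_\sigma$, and by \eqref{eq_pair} the functional $f\mapsto\int\{f,\gamma\}$ is continuous on $L^q_\sigma$. By completeness, every $u\in D^{q-1}_\omega\subset D^{q-1}_\sigma$ is the limit of its cut-offs in the graph norm of $D^{q-1}_\sigma$. Hence \eqref{eq_par} holds for all $u\in D_\omega^{q-1}$, and $\gamma\wedge\omega^q$ is harmonic.

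This description applies in particular to $\omega_X$. By Theorem \ref{thm_res}, $H^{n,q}_{(2)}(X^o,\omega_X)\simeq H^q(X,\sS)$. This space is finite dimensional, so $\dbar$ has closed range for $\omega_X$, and $\sH^{n,q}(X^o,\omega_X)\simeq H^q(X,\sS)$.
\end{proof}

\subsection{Finite mass is necessary}
\begin{thm}\label{thm_nec}
Let $\omega$ be a K\"ahler metric of infinite mass on $X^o$, and let $\bV=\bC$. Assume that $\omega\gtrsim\omega_X$ or that $X$ is projective. Then there are a semipositive line bundle $(E,h_\varphi)$ and an integer $q$ such that $H^q(X,\sS)\ne0$ and $\sH^{n,q}(X^o,\omega)=0$.
\end{thm}
\begin{proof}
{\bf Case I: $\omega\gtrsim\omega_X$.}
Then $\omega$ has infinite volume. Take the trivial line bundle and $q=n$. By Lemma \ref{lem_par}(1), an element of $\sP^n$ is a holomorphic function of constant modulus, so $\sP^n=\bC$. Theorem \ref{thm_suff} for $\omega_X$ gives $H^n(X,\sS)\neq0$. Lemma \ref{lem_par}(2) gives $\sH^{n,n}(X^o,\omega)=0$.

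{\bf Case II: $X\subset\bP^N$.}
Finiteness of the mass does not depend on $\omega_X$, so let $\omega_X$ be the Fubini--Study form. Choose homogeneous coordinates $s_0,\dots,s_N$ so general that any $n$ coordinate hyperplanes meet $X$ transversally, in points of $X^o$. For $I=\{i_1<\dots<i_n\}$ put
\[
p_I=[s_{i_1}:\dots:s_{i_n}]:X\dashrightarrow\bP^{n-1},\qquad
\gamma_I=\sum_{k=1}^n(-1)^{k-1}s_{i_k}\,ds_{i_1}\wedge\cdots\widehat{ds_{i_k}}\cdots\wedge ds_{i_n}.
\]
Give $E=\sO_X(n)$ the semipositive metric $h_I=(\sum_{i\in I}|s_i|^2)^{-n}$, and let $R_I$ be the form $R_{\gamma_I}$ computed with $h_I$. The forms $\gamma_I$ generate $\Omega^{n-1}_{\bP^N}(n)$, and each $h_I$ dominates the Fubini--Study metric on $\sO(n)$. Hence $\omega_X^{n-1}\wedge\omega\lesssim\sum_IR_I\wedge\omega$. We can therefore fix $I$ with
\begin{equation}\label{eq_inf}
\int_{X^o}R_I\wedge\omega=\infty .
\end{equation}
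Take $h_\varphi=h_I$ and $q=1$.

Let $M'$ be the complement in $X^o$ of the base points of $p_I$. On $M'$, the pair $(E,h_I)$ is the pull-back of the anticanonical bundle of $\bP^{n-1}$ with its Fubini--Study metric, and $\gamma_I$ is the pull-back of the tautological anticanonical valued $(n-1)$-form. So $D'\gamma_I=0$ for degree reasons, where $D'$ is the $(1,0)$-part of the Chern connection. Also $R_I$ is a constant multiple of $p_I^*\omega_{FS}^{n-1}$, so $\int R_I\wedge\omega_X<\infty$ because $p_I$ is rational. Theorem \ref{thm_suff}, applied to $M'$ and $\omega_X$, gives $H^1(X,\sS)\neq0$.

Now let $\gamma\wedge\omega\in\sH^{n,1}(X^o,\omega)$. By Lemma \ref{lem_par}(2), $\gamma$ is holomorphic, and $D'\gamma=0$ on $M'$ by \eqref{eq_par}. Applying the Chern connection twice gives $p_I^*\omega_{FS}\wedge\gamma=0$ on $M'$.

Near a base point, the $s_i$ with $i\in I$ give local coordinates, in which $p_I$ is the standard projection of a punctured ball onto $\bP^{n-1}$. There the equation $p_I^*\omega_{FS}\wedge\gamma=0$ forces $\gamma=g\gamma_I$ with $g$ holomorphic. From $D'\gamma=D'\gamma_I=0$ we get $dg\wedge\gamma_I=0$. So $g$ is constant on each punctured line through the center. It descends to a holomorphic function on $\bP^{n-1}$ and is therefore constant. By the identity theorem, $\gamma=g\gamma_I$ on all of $X^o$. Since $\gamma\wedge\omega$ is square integrable, \eqref{eq_inf} forces $g=0$.
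\end{proof}

\section{Sharpness of the hypotheses}\label{sec_ex}
\subsection{Curves}
\begin{prop}\label{prop_curve}
Let $n=1$, let $\omega$ be any metric on $X^o$ and let $x\in X$. The following are equivalent.
\begin{enumerate}
\item The complex \eqref{eq_complex} is exact at $x$ for all $\bV$ and $(E,h_\varphi)$.
\item It is exact at $x$ for trivial coefficients.
\item Near $x$, the metric $\omega$ is dominated by a $d$-bounded K\"ahler form.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem \ref{thm_res}, only (2)$\Rightarrow$(3) needs proof, and we may assume $x\notin X^o$. We work on one branch, a punctured disc on which $\omega=\ii\mu\,dz\wedge d\bar z$. We claim that for some $r,C>0$, all real test functions $g$ on $\{0<|z|<r\}$ satisfy
\begin{equation}\label{eq_Hardy}
\int g^2\mu\le C\int|g_{\bar z}|^2 .
\end{equation}
Otherwise there are real test functions $g_j$ with disjoint supports tending to $0$, such that $\int g_j^2\mu=1$ and $\|\partial g_j/\partial\bar z\|\le4^{-j}$. The form $f=\sum2^{-j}g_j\mu\,dz\wedge d\bar z$ is in $L^2$. If $f=\dbar(u\,dz)$ near $0$ with $u\in L^2$, then pairing with $g_j$ gives $2^{-j}\le4^{-j}\|u\|$ for all large $j$. This is impossible, and the claim follows.

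By \cite[Theorem 1]{FS}, the conformally invariant inequality \eqref{eq_Hardy} yields a smooth function $v>0$ with $-v_{z\bar z}=C^{-1}\mu v$. Then $\Phi=-\log v$ satisfies $\Phi_{z\bar z}=C^{-1}\mu+|\Phi_z|^2$. So $\ddb\Phi$ is $d$-bounded and dominates $C^{-1}\omega$.
\end{proof}

\begin{exmp}
On a compact curve, let $\mu=|z|^{-2}(-\log|z|)^{-\alpha}$ near a puncture. Condition \eqref{eq_SZ} holds if and only if $\alpha>2$, and the mass is finite if and only if $\alpha>1$. The complex \eqref{eq_complex} is exact for $\alpha\ge2$. For $\alpha<2$, the functions $g=\chi(\log|z|/T)$, with $\chi$ a bump function and $T\to\infty$, violate \eqref{eq_Hardy}. Applying the preceding proof to disjoint subsequences of the $g_j$ shows that $H^{1,1}_{(2)}$ is then infinite dimensional. Taking $1<\alpha<2$, we see that Theorem \ref{thm_B}(1) is false for unreduced cohomology.
\end{exmp}

\subsection{Higher dimensions}
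\begin{exmp}[The K\"ahler hypothesis is needed]\label{ex_nonKahler}
Let $X$ be the unit ball in $\bC^2$, let $X^o=X\backslash\{0\}$, and take trivial coefficients. For $j\ge2$ put $r_j=4^{-j}$, and let $B_j$ be the ball with center $(4r_j,0)$ and radius $r_j$. The concentric balls $2B_j$ are disjoint. Choose a smooth function $a$ on $X^o$ with $a=1$ outside $\bigcup B_j$, with $1\le a\le r_j^{-3/2}$ on $B_j$, and with $a=r_j^{-3/2}$ on $\frac12B_j$. Then $\omega=a\,\ddb|z|^2$ satisfies \eqref{eq_SZ} with $\lambda=|z|^2$ and $\Phi=|z|^{1/2}$.

Let $f$ be the $(2,2)$-form equal to $r_j^{-3}$ times the Euclidean volume form on $\frac12B_j$, and to zero elsewhere. Then $\|f\|^2_\omega\lesssim\sum r_j^{-6}r_j^3r_j^4<\infty$. Suppose that $f=\dbar u$ near $0$. Choose test functions $\chi_j$ on $2B_j$ with $\chi_j=1$ on $B_j$ and $|d\chi_j|\lesssim r_j^{-1}$. Since $\omega$ is Euclidean on $2B_j\backslash B_j$, for all large $j$ we have
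\[
r_j\lesssim\Big|\int\chi_jf\Big|=\Big|\int\dbar\chi_j\wedge u\Big|\lesssim r_j\,\|u\|_{L^2(2B_j\backslash B_j,\,\omega)} .
\]
So $u$ is not square integrable on any neighborhood of $0$, and \eqref{eq_complex} is not exact.
\end{exmp}

\begin{exmp}[A lower bound, or semipositivity, is needed]
Let $X$ be the blow-up of $\bP^2$ at a point, with exceptional curve $G$, and let $X^o=X\backslash G$. Let $\omega$ be the pull-back of the Fubini--Study form. It is locally admissible and has finite mass. Take $\bV=\bC$, $\varphi=0$ and $E=\sO_X(G)$. By Serre duality $H^2(X,\sS)=H^0(X,\sO_X(-G))^*=0$.

On $X^o$ the bundle $E$ is trivial, with metric comparable to $|z|^2$ near the blown-up point. Since $|z|^{-2}$ is locally integrable on $\bC^2$, the nonzero functional $f\mapsto\int f$ is continuous on $L^2$ forms of type $(2,2)$. Logarithmic cut-off functions $\chi_\epsilon$, vanishing near that point, satisfy $\int|d\chi_\epsilon|^2|z|^{-2}\vol_\omega\to0$. So the functional vanishes on the image of $\dbar$, and $\sH^{2,2}(X^o,\omega)\neq0$.

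Thus local admissibility alone does not imply \eqref{eq_iso}, and Theorem \ref{thm_B}(1) fails without semipositivity.
\end{exmp}

\end{document}
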